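# Global shocks and the dependence of inviscid Burgers flows on the mean, in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the inviscid Burgers equation on the circle with Poisson forcing, Dunlap showed that the global solution is a pure jump function of its mean $\theta$, with jumps equal to the reciprocal $\theta$-speed of the global shock. We prove this formula for spatially smooth white-in-time and kick forcing, and we extend it to tori of every dimension. On the circle, the only nondegeneracy required of the white-in-time noise is the necessary one, that it have no smaller period. The global shock is then unique outside a set of means of Hausdorff dimension zero. In contrast with the Poisson case, the jumps are dense and the global shock is nowhere continuous in $\theta$. We also remove the genericity hypothesis from Dunlap's theorem.

## 1 Introduction

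### 1.1 Background

Write $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, and let $F$ be a random potential on $\mathbb R\times\mathbb T^d$. This paper concerns the gradient solutions, defined for all time, of
$$
\mathrm du_\theta+(u_\theta\cdot\nabla)u_\theta\,\mathrm dt=\nabla\,\mathrm dF,\qquad \int_{\mathbb T^d}u_\theta(t,x)\,\mathrm dx=\theta\in\mathbb R^d. \tag{1.1}
$$
In the principal example $F$ is Brownian in $t$. Solutions are understood variationally. The action of a path $X\in H^1([s,t];\mathbb R^d)$ is
$$
\mathcal A_{\theta,s,t}[X]=\frac12\int_s^t|X'-\theta|^2\,\mathrm dr+\int_s^tF(\mathrm dr,X(r)),
$$
where the last integral means $F(t,X(t))-F(s,X(s))-\int_s^t\nabla F(r,X)\cdot X'\,\mathrm dr$. A *$\theta$-minimizer* has least action among paths with the same endpoints modulo $\mathbb Z^d$. A *one-sided* minimizer is a path on $(-\infty,t]$ that minimizes on every bounded interval. The value $u_\theta(t,x)$ is the final velocity of the one-sided minimizer ending at $x$, and $x$ is a *shock* if there are several.

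For a single $\theta$, the theory was developed by E, Khanin, Mazel and Sinai [EKMS00] on the circle and by Iturriaga and Khanin [IK03] in all dimensions. Hyperbolicity of minimizers is known on the circle [EKMS00, BK13] and, for kick forcing, in all dimensions [KZ17]. Exponential convergence of solutions in the latter case is proved in [IKZ20]. These finer results use nondegeneracy conditions, typically that the forcing modes embed the torus in a Euclidean space. Bec, Iturriaga and Khanin [BIK02] described the global, or topological, shocks on $\mathbb T^d$. They are the boundaries of a tiling of $\mathbb R^d$ by the asymptotic winding of minimizers.

Less is known about how $u_\theta$ varies with $\theta$ when the forcing is held fixed. For deterministic twist maps, Arnaud and Zavidovique [AZ22] construct weak KAM solutions that are Lipschitz in $\theta$. For the viscous equation on the circle with white-in-time noise, Dunlap and Gu [DG23] identified $\partial_\theta u_\theta$ as the density of a particle diffusing in the flow. The closest work to ours is that of Dunlap [Dun25], who treated the inviscid equation on the circle with Poisson forcing. His main theorem expresses $u_{\theta_2}(t,x)-u_{\theta_1}(t,x)$ as the sum of $1/\partial_\theta\mathsf s$ over the means at which the global shock $\mathsf s(\theta,t)$ passes through $x$.

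That proof uses the ordering of the circle, the discreteness of the forcing, and regeneration points that every minimizer must visit, first noted in [Bak13]. With smooth forcing, distinct one-sided minimizers never meet in the past, so there is no regeneration. In higher dimensions there is also no comparison principle, so even absolute continuity in $\theta$ has to be proved. We replace these tools by a quantitative loss of memory, whose proof uses neither ordering nor hyperbolic theory.

### 1.2 Main results

For an interval $I$, put $\|F\|_I=\sup_{r,r'\in I}\|F(r,\cdot)-F(r',\cdot)\|_{C^3}$, and let $N_j=\|F\|_{[j,j+1]}$.

**Definition 1.1.** The forcing is *admissible* if:

- $t\mapsto F(t,\cdot)\in C^3(\mathbb T^d)$ is right-continuous with left limits;
- the blocks $(F(j+r,\cdot)-F(j,\cdot))_{r\in[0,1]}$, $j\in\mathbb Z$, are i.i.d.;
- $\mathbb E\,e^{cN_0^2}<\infty$ for some $c>0$, and $\mathbb P(N_0<\varepsilon)>0$ for every $\varepsilon>0$.

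We normalize $F(0,\cdot)=0$. Admissible forcing has a unique global solution for all $\theta$ simultaneously (Proposition 2.3). The next definition asks that the noise can distinguish straight lines of velocity near $\theta$.

**Definition 1.2.** A mean $\theta$ is *regular* if, for some $\ell\in\mathbb N$, we can write $F=F^0+\sum_{i=1}^m\xi_i\Psi_i$ on $[0,\ell]$ with the following properties.

1. The $\Psi_i\colon[0,\ell]\to C^3(\mathbb T^d)$ are deterministic and right-continuous with left limits. The vector $\xi$ is a function of $F|_{[0,\ell]}$, has a bounded density, and is independent of $F^0$.
2. Put $Z[X]=\big(\int_0^\ell\Psi_i(\mathrm dr,X(r))\big)_{i\le m}$. The map $(x,v)\mapsto Z[r\mapsto x+rv]$ is injective on $\mathbb T^d\times\{\theta\}$, and its differential in $(x,v)$ is injective at each point of that set.

The regular means form an open set $\Theta_{\rm reg}$.

Call $F$ *aperiodic* if no nonzero $z\in\mathbb T^d$ satisfies $F(1,\cdot+z)=F(1,\cdot)$ almost surely.

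**Theorem 1.3.** *The following forcings are admissible.*

- *(White noise.) $F$ is a centered Brownian motion with values in $C^3(\mathbb T^d)$.*
- *(Kicks.) $F$ is constant between integer times and jumps by $\xi^{(j)}\cdot G$ at time $j$. Here $G\in C^3(\mathbb T^d;\mathbb R^m)$ has linearly independent components. The $\xi^{(j)}$ are i.i.d. and sub-Gaussian, with a bounded density whose support contains $0$.*

*If $F$ is aperiodic, there is a $K$ such that $\theta$ is regular whenever $k\cdot\theta\ne0$ (for kicks, $k\cdot\theta\notin\mathbb Z$) for all $k\in\mathbb Z^d$ with $0<|k|\le K$. Every $\theta$ is regular if $x\mapsto F(1,x)\in L^2(\mathbb P)$ is an embedding. This includes all spatially homogeneous aperiodic white noise.*

Thus, for aperiodic white noise on the circle, every $\theta\ne0$ is regular.

**Definition 1.4.** A point $x$ is a *global shock*, written $x\in\mathsf{GS}_{\theta,t}$, if two one-sided $\theta$-minimizers $X,Y$ with $X(t)=Y(t)=x$ satisfy $X(r)-Y(r)\not\to0$ as $r\to-\infty$.

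**Theorem 1.5.** *Let $F$ be admissible. Almost surely there is a set $\mathsf E\subseteq\Theta_{\rm reg}$ of Hausdorff dimension at most $d-1$ such that the following hold for all $\theta\in\Theta_{\rm reg}\setminus\mathsf E$ and all $t$.*

1. *For any two one-sided $\theta$-minimizers, $X(r)-Y(r)$ converges to a point of $\mathbb Z^d$ as $r\to-\infty$.*
2. *The set $\mathsf{GS}_{\theta,t}$ is closed and Lebesgue-null. Fix a one-sided minimizer $X_*$, and let $X_x$ be one ending at $(t,x)$. The winding function*
$$w_{\theta,t}(x)=\lim_{r\to-\infty}(X_x(r)-X_*(r))\in\mathbb Z^d$$
*is locally constant off $\mathsf{GS}_{\theta,t}$ and locally of bounded variation.*
3. *If $d=1$, there is exactly one global shock $\mathsf s(\theta,t)\in\mathbb T$.*

*Each fixed regular $\theta$ almost surely lies outside $\mathsf E$.*

Aperiodicity is necessary, since a period translates minimizers to minimizers. The mean $0$ must also be excluded in general: for the single mode $\cos(2\pi x)$ it has at least two global shocks [EKMS00, §5]. Theorem 1.5 shows that, for white noise on the circle, aperiodicity is sufficient at every other fixed mean.

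We state the main result first on the circle. Write $u_{\theta,\mathrm L}(t,x)=u_\theta(t,x-)$ and $u_{\theta,\mathrm R}(t,x)=u_\theta(t,x+)$. Following [Dun25], put $[\![\theta_1,\theta_2]\!]_{\mathrm L}=(\theta_1,\theta_2]$ and $[\![\theta_1,\theta_2]\!]_{\mathrm R}=[\theta_1,\theta_2)$.

**Theorem 1.6.** *Let $d=1$, let $F$ be admissible, and suppose that $\mathbb R\setminus\Theta_{\rm reg}$ is discrete. Almost surely, the following hold for every $t$.*

1. *For all $\theta_1<\theta_2$, as measures on $\mathbb T$,*
$$u_{\theta_2}(t,\cdot)-u_{\theta_1}(t,\cdot)=\int_{\theta_1}^{\theta_2}\delta_{\mathsf s(\theta,t)}\,\mathrm d\theta. \tag{1.2}$$
2. *On a set $\Theta_t\subseteq\mathbb R$ of full measure, $\mathsf s(\cdot,t)$ has an approximate derivative, namely $\partial_\theta\mathsf s=1/(u_{\theta,\mathrm L}-u_{\theta,\mathrm R})(t,\mathsf s)$. For almost every $x$, all $\theta_1<\theta_2$, and $\square\in\{\mathrm L,\mathrm R\}$,*
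$$u_{\theta_2,\square}(t,x)-u_{\theta_1,\square}(t,x)=\sum_{\substack{\theta\in[\![\theta_1,\theta_2]\!]_\square\cap\Theta_t\\ \mathsf s(\theta,t)=x}}\frac1{\partial_\theta\mathsf s(\theta,t)}. \tag{1.3}$$
3. *For almost every $x$, the jumps of $\theta\mapsto u_{\theta,\square}(t,x)$ are dense in $\mathbb R$. For every open interval of means and every open arc, $\mathsf s(\cdot,t)$ maps a positive-measure subset of the interval into the arc.*

An approximate derivative is a limit of difference quotients along a set of density one. Part 3 shows that an ordinary derivative cannot exist anywhere.

In higher dimensions, let $J_{\theta,t}\subseteq\mathsf{GS}_{\theta,t}$ be the jump set of $w_{\theta,t}$, viewed in $\mathbb T^d$. Let $\nu$ be its unit normal and $[w]\in\mathbb Z^d$ the jump of $w_{\theta,t}$ in the direction $\nu$.

**Theorem 1.7.** *Let $d\ge1$ and let $F$ be admissible. Fix a segment $\theta_\lambda=\theta_0+\lambda e$, $\lambda\in[0,1]$, in $\Theta_{\rm reg}$.*

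1. *Almost surely, for every $t$ and every $\varphi\in C^1(\mathbb T^d;\mathbb R^d)$,*
$$\int_{\mathbb T^d}(u_{\theta_1}-u_{\theta_0})(t,x)\cdot\varphi(x)\,\mathrm dx=\int_0^1\int_{J_{\theta_\lambda,t}}(e\cdot[w])(\nu\cdot\varphi)\,\mathrm d\mathcal H^{d-1}\,\mathrm d\lambda. \tag{1.4}$$
2. *Fix $t$. Almost surely there is a countably $\mathcal H^d$-rectifiable set $\Gamma\subseteq\{(\lambda,x):x\in J_{\theta_\lambda,t},\ e\cdot[w]\ne0\}$, which fills the latter set up to a $\mathrm d\lambda\otimes\mathcal H^{d-1}$-null set, such that for almost every $x$,*
$$u_{\theta_1}(t,x)-u_{\theta_0}(t,x)=\sum_{\lambda:\,(\lambda,x)\in\Gamma}\frac{(e\cdot[w])\,\nu}{V}. \tag{1.5}$$
*The sum converges absolutely. Here $V=|n_\lambda|/|n_x|\in(0,\infty)$ is the normal speed of the shock in $\lambda$, where $(n_\lambda,n_x)$ is the unit normal to $\Gamma$.*

The map $\theta\mapsto u_\theta(t,\cdot)$ is continuous in $L^1$. Both formulas therefore extend, as improper limits, to segments that cross the hyperplanes of Theorem 1.3. We do not treat segments lying inside the irregular set, which is empty for homogeneous aperiodic white noise. We also do not know whether (1.3) holds at every $x$.

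For atomic forcing it does hold at every $x$. Theorem 1.9 of [Dun25] assumes that the forcing measure $\mu$ has regeneration points (the class $\widetilde\Omega_1$) and satisfies a genericity condition (the class $\widetilde\Omega_2$). The second assumption is unnecessary.

**Theorem 1.8.** *In the setting of [Dun25], and with its definition of global shocks, let $\mu\in\widetilde\Omega_1$ and $t\in\mathbb R$. There are global shocks $\mathsf s_{\mathrm L}(\theta,t)$ and $\mathsf s_{\mathrm R}(\theta,t)$ that are respectively left- and right-differentiable in $\theta$. Off a discrete set of means they coincide and are the only global shock. Moreover:*

1. *Formula (1.3) holds for every $x$, with $\Theta_t=\mathbb R$, with $\mathsf s_\square$ in place of $\mathsf s$, and with the corresponding one-sided derivative.*
2. *If $\mathsf s_{\mathrm L}(\theta,t)\ne\mathsf s_{\mathrm R}(\theta,t)$, then the first point is a shock for all slightly larger means, and the second for all slightly smaller means.*

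### 1.3 Organization of the paper

Section 2 constructs the global solutions. Section 3 proves that memory is lost faster than any power of time. Section 4 deduces Theorem 1.5, together with moment bounds on the time that minimizers need to approach one another. Theorems 1.6 and 1.7 are proved in Section 5, Theorem 1.8 in Section 6, and Theorem 1.3 in Section 7.

## 2 Global solutions and one-sided minimizers

In Sections 2–5 the forcing is admissible. The material of this section is close to [EKMS00, IK03]; we need it uniformly in $\theta$. Means range over a bounded set, on which constants may depend.

Minimizers exist by the direct method, and they solve
$$X'=p+\nabla F(r,X),\qquad p'=-\nabla^2F(r,X)X'. \tag{2.1}$$
The first equation defines $X'(r)$ at every time. A minimizer is determined by its position and velocity at one time. Adding a time-independent function to $F$ changes neither actions nor velocities. We write
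$$\operatorname{sep}_r(X,Y)=\operatorname{dist}(X(r)-Y(r),\mathbb Z^d)+|X'(r)-Y'(r)|.$$

**Lemma 2.1.** *Let $I=[t-1,t]$ and $N=\|F\|_I$. Let $X$ be a $\theta$-minimizer on $I$, and let $Y$ be a minimizer on $I$ for a possibly different mean.*

1. *$|X'|\le C(1+N)$.*
2. *$\operatorname{sep}_r(X,Y)\le e^{C(1+N)^2}\operatorname{sep}_{r'}(X,Y)$ for $r,r'\in I$.*
3. *For $|z|\le1$, adding $(r-t+1)z$ to $X$ increases its action by at most $(X'(t)-\theta)\cdot z+C_N|z|^2$.*

*Proof.* Subtract $F(t-1,\cdot)$ from $F$. On a subinterval $J$ of length $1/(1+N)$, compare $X$ with the shortest line having the same endpoints on the torus. This gives $\int_J(\frac12|X'-\theta|^2-N|X'|)\le C|J|(1+N)^2$. Hence $|X'|\le C(1+N)$ somewhere in $J$. Since $|p'|\le N(|p|+N)$, Grönwall's inequality proves part 1.

On $\{|p|\le C(1+N)\}$, the vector field in (2.1) has Lipschitz constant $C(1+N)^2$. This gives part 2. Part 3 is Taylor's formula, with the first variation computed from (2.1). ∎

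The analogue of part 3 holds at either end of any interval, with a constant depending on the interval.

Let $K^\theta_{s,t}(y,x)$ be the least action between $y,x\in\mathbb T^d$. We measure memory by
$$\Delta^\theta_{s,t}=\sup_{x,x',y,y'}\big[K(y,x)+K(y',x')-K(y,x')-K(y',x)\big],\qquad K=K^\theta_{s,t}.$$
This is the min-plus analogue of Birkhoff's projective diameter. Put $Kg(x)=\inf_y[g(y)+K(y,x)]$. Since $Kg(x)-Kg(x')\le\sup_y[K(y,x)-K(y,x')]$, we have
$$\operatorname{osc}(Kg-K\tilde g)\le\Delta^\theta_{s,t} \tag{2.2}$$
for all initial data $g,\tilde g$. By (2.2) and its time reversal, enlarging $[s,t]$ cannot increase $\Delta^\theta_{s,t}$.

**Lemma 2.2.** *Given $n\in\mathbb N$ and $\eta>0$, there is an $\varepsilon>0$ such that $\|F\|_{[0,n]}\le\varepsilon$ implies the following.*

1. *Every $\theta$-minimizer on $[0,n]$ has $|X'-\theta|\le\sqrt d/n$, and $\Delta^\theta_{0,n}\le d/n$.*
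2. *For $r\le n$ and velocities in a fixed ball, the flow map $(X(0),X'(0))\mapsto(X(r),X'(r))$ is $\eta$-close in $C^1$ to $(x,v)\mapsto(x+rv,v)$.*

*Proof.* Part 2 is continuous dependence in (2.1). Minimizers have bounded velocity. So as $\varepsilon\to0$, their velocities become constant and the forcing term in their action vanishes, uniformly. Any two points of the torus are joined by a line with $|v-\theta|\le\sqrt d/(2n)$, whose kinetic cost is at most $d/(8n)$. Part 1 follows. ∎

**Proposition 2.3.** *Almost surely, for all $\theta$ and $t$, the limit*
$$U_\theta(t,x)=\theta\cdot x+\lim_{s\to-\infty}\big[K^\theta_{s,t}g(x)-K^\theta_{s,t}g(0)\big]$$
*exists and does not depend on $g$. The convergence is uniform in $g$ and $x$, and locally uniform in $\theta$. Moreover:*

1. *Every $(t,x)$ is the endpoint of a one-sided minimizer. Every such minimizer $X$ satisfies $U_\theta(t,x+z)\le U_\theta(t,x)+X'(t)\cdot z+C_N|z|^2$ for $|z|\le1$, where $N=\|F\|_{[t-1,t]}$.*
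2. *For $a<t$, $X|_{[a,t]}$ minimizes $U_\theta(a,Y(a))-\theta\cdot Y(a)+\mathcal A_{\theta,a,t}[Y]$ among paths $Y$ ending at $x$.*
3. *Distinct one-sided $\theta$-minimizers on $(-\infty,t]$ do not meet before time $t$.*

*Proof.* For every $n$, intervals as in Lemma 2.2 occur arbitrarily far in the past. So $\Delta^\theta_{s,t}\to0$ locally uniformly in $\theta$, and (2.2) gives the limit. One-sided minimizers arise as limits of minimizers on $[s,t]$, by Lemma 2.1(1). The inequality in part 1 and the minimality in part 2 are limits of the corresponding statements for $K^\theta_{s,\cdot}(X(s),\cdot)$.

By part 1, the one-sided minimizer is unique wherever $U_\theta(t,\cdot)$ is differentiable. By part 2, the function $y\mapsto U_\theta(a,y)-\theta\cdot y+K^\theta_{a,t}(y,X(t))$ is minimal at $X(a)$. Each summand is touched from above there by a smooth function, so each is differentiable there. This proves part 3. ∎

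Thus $U_\theta(t,\cdot)$ is semiconcave, locally uniformly in $\theta$, and it is continuous in $\theta$. It follows that $u_\theta=\nabla U_\theta$, as a function of $\theta$, is locally bounded in $BV(\mathbb T^d)$ and continuous in $L^1$.

## 3 Loss of memory

### 3.1 Localizing minimizers

Fix a regular $\theta_*$. The map in Definition 1.2 is bi-Lipschitz on $\mathbb T^d\times\overline B(\theta_*,2r_0)$ for some $r_0>0$. Put $B=\overline B(\theta_*,r_0)$. A *$B$-minimizer* is a minimizer for some mean in $B$. Constants may now depend on $B$.

By extending the $\Psi_i$ to be constant in time, we may assume that $\sqrt d/\ell\le r_0$. For small $\varepsilon$ and large $M$, the event
$$O_0=\{\|F\|_{[0,\ell]}\le\varepsilon,\ |\xi|_\infty\le M\}$$
has positive probability. By Lemma 2.2, on $O_0$ all $B$-minimizers have velocity in $\overline B(\theta_*,2r_0)$. Also $Z[X]$, as a function of $(X(0),X'(0))$, is $C^1$-close to the bi-Lipschitz map above. Hence, on $O_0$, any two $B$-minimizers satisfy
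$$\sup_{0\le r\le\ell}\operatorname{sep}_r(X,Y)\le C\,|Z[X]-Z[Y]|. \tag{3.1}$$
For $a\in\mathbb Z$, let $O_a$ and $Z_a$ be the translates to $[a,a+\ell]$. We call this interval a *window*, and we call it *open* if $O_a$ occurs.

The next lemma uses concavity of the minimal action in the random coefficients. This idea is used in [IK03, KZ17] to prove uniqueness and nondegeneracy of the global minimizer.

**Lemma 3.1.** *Let $s<a<a+\ell<t$ be integers, let $\theta\in B$, and let $\delta,\rho\in(0,1]$. There is an event $G$ with the following properties.*

1. *Given the increments of $F$ outside the window, $O_a\setminus G$ has probability at most $C\delta/\rho^2$.*
2. *Suppose that $O_a\cap G$ occurs and $\Delta^\theta_{a+\ell,t}\le\delta$. Let $X,Y$ be $B$-minimizers on $[s,t]$ whose $\theta$-actions are within $\delta$ of optimal for their endpoints on the torus. If $\Delta^\theta_{s,a}\le\delta$, or if $X(s),Y(s)\in\mathbb Z^d$, then $\operatorname{sep}_r(X,Y)\le\rho$ throughout the window.*

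*Proof.* Put $b=a+\ell$, and condition on everything except the vector $\xi$ of this window. Let $f(\xi)$ be the minimum over all paths of
$$\mathcal I[X]=K^\theta_{s,a}(0,X(a))+\mathcal A_{\theta,a,b}[X]+K^\theta_{b,t}(X(b),0).$$
This functional is affine in $\xi$ with gradient $Z_a[X]$, so $f$ is concave. We may assume $\|F^0\|_{[a,b]}\le C$, since otherwise $O_a$ is impossible. Lemma 2.1(1) then bounds $Z_a$ on minimizers, so $f$ is $C$-Lipschitz on $[-M-1,M+1]^m$.

For $0<\eta\le1$, put
$$S_i(\xi)=2f(\xi)-f(\xi+\eta e_i)-f(\xi-\eta e_i)\ge0.$$
The integral of $S_i$ in $\xi_i$ telescopes, which gives $\int_{[-M,M]^m}S_i\le C\eta^2$. Let $G=\{\max_iS_i\le\delta\}$. As $\xi$ has a bounded density, $O_a\setminus G$ has conditional probability at most $C\eta^2/\delta$.

Let $X$ be as in part 2. It minimizes, up to $\delta$, the version of $\mathcal I$ with boundary terms $K^\theta_{s,a}(X(s),\cdot)$ and $K^\theta_{b,t}(\cdot,X(t))$. Each of these differs from the corresponding term of $\mathcal I$ by a function of oscillation at most $\delta$. Thus $\mathcal I[X]\le f(\xi)+3\delta$, and so
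$$f(\xi\pm\eta e_i)\le f(\xi)+3\delta\pm\eta\,Z_a[X]_i.$$
The same holds for $Y$. Adding the two bounds with opposite signs gives $\eta|Z_a[X]_i-Z_a[Y]_i|\le7\delta$ on $G$.

By (3.1), both parts follow with $\eta=C_1\delta/\rho$ for a suitable $C_1$. If this $\eta$ exceeds $1$, then $\delta/\rho^2\ge1/C_1$ and we may take $G=\varnothing$. ∎

### 3.2 Contraction

**Proposition 3.2.** *For every $p$ and all sufficiently large integers $T$,*
$$\sup_{\theta\in B}\mathbb P(\Delta^\theta_{0,T}>T^{-p})\le16^{-\lfloor\sqrt T\rfloor}.$$

Improving an estimate repeatedly is also the strategy of [IKZ20], where the gain comes from hyperbolicity. Here it comes from exchanging two nearby minimizers during a long quiet period.

*Proof.* Put $Q(T,\delta)=\sup_{\theta\in B}\mathbb P(\Delta^\theta_{0,T}>\delta)$.

*Step 1: the exchange.* Let $n\in\mathbb N$ and $(n+1)\rho<1/2$. Suppose that $\|F\|_{[0,n]}\le\varepsilon_n$, where $\varepsilon_n\le n^{-2}$ is sufficiently small. Let $X,Y$ be $\theta$-minimizers on $[0,n]$ with separation at most $\rho$ at times $0$ and $n$. We claim that their terminal points on the torus can be exchanged at a total cost of at most $C\rho^2/n$, with $C$ independent of $n$.

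Translate $Y$ by a lattice vector so that $h=Y-X$ has $|h(0)|+|h'(0)|\le\rho$. By Lemma 2.2(2),
$$|h(r)-h(0)-rh'(0)|+|h'(r)-h'(0)|\le\rho/n.$$
Hence $|h(n)|<1/2$. So $|h(n)|$ equals the distance on the torus, and is at most $\rho$. It follows that $|h'|\le4\rho/n$ and $|h|\le5\rho$.

Let $\chi(r)=r/n$, and replace the two paths by $X+\chi h$ and $Y-\chi h$. The total kinetic action changes by
$$-\int_0^n(\chi h)'\cdot((1-\chi)h)'\,\mathrm dr\le C\rho^2/n.$$
The boundary terms of the forcing cancel. The remaining change is the integral of a mixed second difference of $(x,v)\mapsto\nabla F(r,x)\cdot v$, and is at most $Cn\varepsilon_n\rho^2$. This proves the claim.

*Step 2: the recursion.* We show that for each $\kappa\in(0,1)$ there are $L\in\mathbb N$ and $\delta_0>0$ such that
$$Q(2T+L,\kappa\delta)\le2Q(T,\delta)+\tfrac18\qquad\text{for }T\in\mathbb N,\ \delta\le\delta_0. \tag{3.2}$$

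Divide $[T,T+L]$ into slots of length $2\ell+n$. Call a slot *good* if it consists of an open window, then an interval of length $n$ on which $\|F\|\le\varepsilon_n$, then another open window. Apply Lemma 3.1 on $[0,2T+L]$, with $\rho=R\sqrt\delta$, to both windows of the first good slot.

For either window $[a,a+\ell]$ of a given slot, the event that this slot is the first good one is the intersection of $O_a$ with an event determined outside the window. So the probability that one of the two events $G$ fails is at most $2C/(R^2\mathbb P(O_0))$.

We choose the parameters in the following order:

- $R$, so that this probability is at most $1/16$;
- $n$, so that $CR^2/n\le\kappa$, with $C$ as in Step 1;
- $L$, so that a good slot exists with probability at least $15/16$;
- $\delta_0$, so that $(n+1)R\sqrt{\delta_0}<1/2$.

Suppose that a good slot exists, both events $G$ occur, and $\Delta^\theta_{0,T},\Delta^\theta_{T+L,2T+L}\le\delta$. Take minimizers on $[0,2T+L]$ from $y$ to $x'$ and from $y'$ to $x$. They have separation at most $\rho$ at both ends of the quiet interval. Step 1 turns them into paths from $y$ to $x$ and from $y'$ to $x'$ at cost at most $\kappa\delta$. This proves (3.2).

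*Step 3: iteration.* Independence and the monotonicity of $\Delta$ give $Q(jT,\delta)\le Q(T,\delta)^j$. By Lemma 2.2(1), there is therefore a $T_0$ with $Q(T_0,\delta_0)\le1/16$.

Put $T_{k+1}=4T_k+2L$, so that $T_k\le C_\kappa4^k$. Since $(2/16+1/8)^2=1/16$, induction gives $Q(T_k,\kappa^k\delta_0)\le1/16$. Given a large $T$, choose $k$ with $T_k\le\sqrt T<T_{k+1}$. Then $Q(T,\kappa^k\delta_0)\le16^{-\lfloor\sqrt T\rfloor}$. If $\kappa<16^{-p}$, then $\kappa^k\delta_0\le T^{-p}$ for large $T$. ∎

## 4 Winding of minimizers

By stationarity under integer time shifts, it suffices from now on to consider $t\ge0$. Countably many balls $B$ cover $\Theta_{\rm reg}$, so we continue to work in one of them.

### 4.1 Merging

Let $E_n(\theta)$ be the event that both of the following hold, with distances measured on the torus.

- Any two $\theta$-minimizers on $[-4n,0]$ stay within $1/(4n)$ of each other on $[-2n,-n]$.
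- For each integer $T\in[2n,4n]$, any two $\theta$-minimizers on $[-T,0]$ that start in $\mathbb Z^d$ stay within $1/(4n)$ of each other on $[-T,-n]$.

Let $\tau(\theta)\in[4,\infty]$ be the least integer such that $E_n(\theta)$ holds for all $n\ge\tau(\theta)$. Minimizers are parametrized by their initial data, so these objects are measurable once the underlying measures are completed.

If $\tau=\tau(\theta)<\infty$, then
$$\operatorname{dist}(X(r)-Y(r),\mathbb Z^d)\le1/|r|\le1/4\qquad\text{for }r\le-\tau \tag{4.1}$$
in two situations. The first is when $X,Y$ are one-sided minimizers up to time $0$; take $n=\lfloor|r|\rfloor$. The second is when they are minimizers on $[-T,0]$ starting in $\mathbb Z^d$, with $T\ge2\tau$ an integer; take $n=\min(\lfloor|r|\rfloor,\lfloor T/2\rfloor)$. In both situations, continuity shows that the lattice point nearest to $X(r)-Y(r)$ is the same for all $r\le-\tau$.

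**Proposition 4.1.** *For every $p$, $\sup_{\theta\in B}\mathbb E\,\tau(\theta)^p<\infty$. Almost surely, $\{\theta\in B:\tau(\theta)=\infty\}$ has Hausdorff dimension at most $d-1$.*

*Proof.* Fix $p$. By independence and the exponential Markov inequality, there are constants $A_1,A$ such that, for large $n$, the following event $H_n$ has probability at least $1-n^{-p}$.

- We have $\sum_{j=-4n}^{-1}(1+N_j)\le Cn$.
- Every interval $I\subseteq[-4n,0]$ with integer endpoints and length $\lceil A_1\log n\rceil$ has an open window in its interior.
- Over every such $I$, the product of the factors in Lemma 2.1(2) is at most $n^A$.

The event $H_n$ does not depend on $\theta\in B$. We claim that for every $q>0$ and all large $n$, uniformly in $\theta\in B$,
$$\mathbb P\big(H_n\text{ holds, and }E_n(\theta')\text{ fails for some }\theta'\in B\text{ with }|\theta'-\theta|\le n^{-q-2}\big)\le Cn^{2A+4-q}. \tag{4.2}$$

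Take $\delta=n^{-q}$ and $\rho=n^{-A-1}/4$. On $H_n$, the $\theta$- and $\theta'$-actions of a $B$-minimizer on $[-T,0]$, $T\le4n$, differ by at most $Cn|\theta-\theta'|$. So each $\theta'$-minimizer has $\theta$-action within $\delta$ of optimal. By Proposition 3.2, we may assume that $\Delta^\theta_{-4n,-2n}\le\delta$ and $\Delta^\theta_{-n,0}\le\delta$.

Apply Lemma 3.1 on each $[-T,0]$, $2n\le T\le4n$, to each window inside $(-T,-n)$. There are $O(n^2)$ applications, so the total probability of failure is at most $Cn^2\delta/\rho^2$. If none fails, the pairs in the definition of $E_n(\theta')$ have separation at most $\rho$ in every open window inside the relevant time interval. On $H_n$, they then have separation at most $n^A\rho=1/(4n)$ throughout that interval. This proves (4.2).

Taking $q$ large gives $\mathbb P(E_n(\theta)^c)\le Cn^{-p}$. Since $p$ is arbitrary, the moment bounds follow.

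For the dimension, take $p=2$, so that almost surely $H_n$ holds for all large $n$. Cover $B$ by $Cn^{d(q+2)}$ balls of radius $n^{-q-2}$, and retain those for which the event in (4.2) occurs. The expected sum, over all $n$, of the $\alpha$-th powers of the retained radii is at most
$$C\sum_nn^{(d-\alpha)(q+2)+2A+4-q}.$$
This is finite if $\alpha>d-1$ and $q$ is large. Every $\theta$ with $\tau(\theta)=\infty$ lies in retained balls for infinitely many $n$. ∎

### 4.2 The winding function

*Proof of Theorem 1.5.* Let $\mathsf E$ be the union, over integer time shifts, of the sets $\{\theta\in\Theta_{\rm reg}:\tau(\theta)=\infty\}$. Proposition 4.1 and (4.1) give the assertions about $\mathsf E$ and part 1.

The pairs $(X(t),X'(t))$ of one-sided minimizers form a closed set with bounded velocities. The label $\lim(X-X_*)$ is the lattice point nearest to $X(-\tau)-X_*(-\tau)$, so it is locally constant on this set. Hence $\mathsf{GS}_{\theta,t}$ is closed, and $w_{\theta,t}$ is locally constant off it. Global shocks are points of nondifferentiability of $U_\theta(t,\cdot)$, so they form a null set.

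Extend the label to a smooth function $\Xi$ on phase space. Then
$$w_{\theta,t}(x)=\Xi(x,u_\theta(t,x))\quad\text{for a.e. }x, \tag{4.3}$$
so $w_{\theta,t}$ is locally $BV$. This proves part 2. Since $w_{\theta,t}$ is lattice-valued,
$$Dw_{\theta,t}=[w]\otimes\nu\;\mathcal H^{d-1}|_{J_{\theta,t}}. \tag{4.4}$$
This measure is periodic, because $w_{\theta,t}(x+k)=w_{\theta,t}(x)+k$ for $k\in\mathbb Z^d$.

Now let $d=1$. The last identity shows that there is a global shock $x$, carrying labels $k<k'$. By Proposition 2.3(3), every label at a point of $(x,x+1)$ is at least $k'$ and at most $k+1$. So there is no other global shock in that interval. This proves part 3, and also shows that $Dw_{\theta,t}=\delta_{\mathsf s(\theta,t)}$. ∎

## 5 Variation of $u$ with $\theta$

### 5.1 The derivative is carried by the global shocks

*Proof of Theorem 1.7(1).* By Proposition 4.1, almost surely
$$\int_0^1\tau(\theta_\lambda)\,\mathrm d\lambda<\infty. \tag{5.1}$$
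We prove (1.4) on every segment satisfying (5.1). In particular it holds on subsegments.

Let $L_T(k,x)$ be the least $0$-action of a path in $\mathbb R^d$ from $(-T,k)$ to $(t,x)$, and put
$$U^T_\theta(x)=\min_{k\in\mathbb Z^d}\,[L_T(k,x)+\theta\cdot k].$$
Up to a term independent of $x$, this is $\theta\cdot x+K^\theta_{-T,t}(0,x)$. So it converges to $U_\theta(t,x)$ modulo constants.

Locally in $\theta$, $U^T_\theta(x)$ is a minimum of finitely many affine functions. Its $\lambda$-derivative is therefore $e\cdot k^T_\lambda(x)$ almost everywhere, where $k^T_\lambda(x)$ is any optimal starting point. For $\varphi\in C^1_c(\mathbb R^d;\mathbb R^d)$, we obtain
$$\int(U^T_{\theta_1}-U^T_{\theta_0})\operatorname{div}\varphi\,\mathrm dx=\int_0^1\!\!\int e\cdot k^T_\lambda(x)\operatorname{div}\varphi(x)\,\mathrm dx\,\mathrm d\lambda. \tag{5.2}$$
As $\int\operatorname{div}\varphi=0$, we may replace $k^T_\lambda(x)$ by $k^T_\lambda(x)-k^T_\lambda(y)$ for any $y=y(\lambda)$.

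Write $\tau=\tau(\theta_\lambda)$, and let $X^T_x,X^T_y$ be the optimal paths. If $T\ge2\tau$, then by (4.1), $k^T_\lambda(x)-k^T_\lambda(y)$ is the lattice point nearest to $X^T_x(-\tau)-X^T_y(-\tau)$. Whether or not $T\ge2\tau$, Lemma 2.1(1) and the law of large numbers therefore give
$$|k^T_\lambda(x)-k^T_\lambda(y)|\le|x-y|+1+C\sum_{j=-2\tau}^{\lceil t\rceil}(1+N_j)\le|x-y|+C(\omega,t)\,\tau.$$

Subsequential limits of $X_x^T$ and $X_y^T$ are one-sided minimizers. So if $x$ and $y$ are not global shocks, the difference converges to $w_{\theta_\lambda,t}(x)-w_{\theta_\lambda,t}(y)$. By (5.1), dominated convergence applies in (5.2). Integration by parts, (4.4) and a partition of unity give (1.4). ∎

### 5.2 The jump formula on the circle

*Proof of Theorem 1.6.* We suppress $t$.

*Part 1.* Almost surely (5.1) holds on all compact intervals in $\Theta_{\rm reg}$. This gives (1.2) on such intervals. Continuity in $\theta$ extends it across the discrete irregular set. In particular, $u_\theta$ is nondecreasing in $\theta$, and preimages under $\mathsf s$ of null sets are null.

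*Part 2.* On a bounded range of means, choose $C_0$ so that $x\mapsto u_\theta(x)-C_0x$ is strictly decreasing on $\mathbb R$. For $q\in\mathbb Q$, let $\sigma_q(\theta)$ be the point where this function crosses the level $q$. Each $\sigma_q$ is nondecreasing, and every shock of $u_\theta$ equals some $\sigma_q(\theta)$.

Almost every $\theta$ is a density point of some set $\{\mathsf s=\sigma_q \bmod 1\}$ and a point of differentiability of that $\sigma_q$. So $\mathsf s$ has a finite nonnegative approximate derivative almost everywhere.

We use the area formula [Fed69, 3.1.8 and 3.2.5]. If $\mathsf s$ is approximately differentiable on a measurable set $E$ and $f\ge0$, then
$$\int_Ef\,|\partial_\theta\mathsf s|\,\mathrm d\theta=\int\sum_{\theta\in E\cap\mathsf s^{-1}(x)}f(\theta)\,\mathrm dx.$$
The set where $\partial_\theta\mathsf s=0$ thus has a null image, so it is null. Let $E$ be the set where the derivative exists and is positive. By (1.2) and the area formula, for almost every $x$ and all rational $\theta_1<\theta_2$,
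$$u_{\theta_2}(x)-u_{\theta_1}(x)=\sum_{\theta\in E\cap(\theta_1,\theta_2),\ \mathsf s(\theta)=x}\frac1{\partial_\theta\mathsf s(\theta)}. \tag{5.3}$$
Let $S$ be the set of such $x$ that are not shocks for any rational mean. Both $S$ and $\Theta_t:=E\cap\mathsf s^{-1}(S)$ have full measure.

By semiconcavity,
$$u_{\theta,\mathrm L}(x)=\inf_{h>0}\Big[\frac{U_\theta(x)-U_\theta(x-h)}h+Ch\Big].$$
This is upper semicontinuous and nondecreasing in $\theta$, hence right-continuous. Likewise $u_{\theta,\mathrm R}(x)$ is left-continuous. One-sided limits in (5.3) now give (1.3) for $x\in S$.

For $x\in S$, these two functions are the right- and left-continuous versions of one monotone function. So at $\theta\in\Theta_t$ and $x=\mathsf s(\theta)$, their difference equals the jump $1/\partial_\theta\mathsf s(\theta)$.

*Part 3.* Suppose that $u_{\theta_1}(x)=u_{\theta_2}(x)$ for some $x\in S$ and rational $\theta_1,\theta_2$. By (2.1), one path is then a one-sided minimizer for both means. Lemma 2.2(1), applied to a quiet interval of length $n$ in the past, gives $|\theta_1-\theta_2|\le2/n$ for every $n$.

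So $\theta\mapsto u_\theta(x)$ is strictly increasing. By (1.3), its jumps are dense. Also the measure (1.2) has an almost everywhere positive density, which is the last assertion. ∎

### 5.3 The jump formula in higher dimensions

When $d\ge2$, we need to know that the total size of the global shock is integrable in $\theta$.

**Proposition 5.1.** *Fix $t\ge0$ and a segment in $B$. Almost surely, $\int_0^1|Dw_{\theta_\lambda,t}|(\mathbb T^d)\,\mathrm d\lambda<\infty$.*

*Proof.* It suffices to work on the event $\{\|F\|_{[t-1,t]}\le M'\}$ for a fixed $M'$. All expectations are restricted to this event.

*Step 1: one window.* For a window $[a,a+\ell]\subseteq(-\infty,-1]$, put
$$\zeta_a(x)=Z_a[X_x],\qquad\beta_a(\theta)=\mathbf 1_{O_a}\,|D\zeta_a|(\mathbb T^d).$$
We claim that $\mathbb E\beta_a(\theta)^2\le C$, uniformly in $a$ and $\theta\in B$.

Condition on everything except $\xi$, and assume $\|F^0\|_{[a,a+\ell]}\le C$ as before. Let $W(\xi,x)$ be the minimum in Proposition 2.3(2). It is periodic in $x$ and $C$-Lipschitz in $\xi\in[-M-1,M+1]^m$. The variation in Lemma 2.1(3) does not affect the window, so
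$$W(\xi+\eta,x+z)\le W(\xi,x)+\eta\cdot Z_a[X_x]+(X_x'(t)-\theta)\cdot z+C|z|^2\qquad(|z|\le1).$$
Thus $W-C|x|^2$ is jointly concave, and $\nabla_\xi W=\zeta_a$ almost everywhere.

For a mollification $\widetilde W$ of $W$, concavity gives
$$|\partial_{\xi_i}\partial_{x_j}\widetilde W|^2\le(-\partial_{\xi_i}^2\widetilde W)(2C-\partial_{x_j}^2\widetilde W).$$
By Cauchy–Schwarz and periodicity,
$$\Big(\int_{\mathbb T^d}|\partial_{\xi_i}\partial_{x_j}\widetilde W|\,\mathrm dx\Big)^2\le2C\int_{\mathbb T^d}(-\partial^2_{\xi_i}\widetilde W)\,\mathrm dx.$$
The integral of the right side over $\xi\in[-M,M]^m$ is bounded, by the Lipschitz estimate. The claim follows from lower semicontinuity of total variation, Fatou's lemma, and the bounded density of $\xi$.

*Step 2: summing over windows.* Let $a_1>a_2>\cdots$ be the left endpoints of the open windows in $(-\infty,-1]$. Below, $C(\omega)$ does not depend on $\theta\in B$. By Lemma 2.1(2),
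$$|X_x(a_1)-X_y(a_1)|\le C(\omega)\big(|x-y|+|u_\theta(t,x)-u_\theta(t,y)|\big).$$
The events $H_n$ of Proposition 4.1, with $p=2$, hold for all large $n$. Together with (3.1), they give
$$\int_{a_{i+1}}^{a_i}|X'_x-X'_y|\,\mathrm dr\le C(\omega)\,|a_i|^{A+1}\,|\zeta_{a_i}(x)-\zeta_{a_i}(y)|.$$

Let $a_j$ be the first endpoint with $a_j\le-\tau(\theta)$. Then $w_{\theta,t}(x)$ is obtained by rounding $X_x(a_j)-X_*(a_j)$. Rounding is $2$-Lipschitz on the $\frac14$-neighborhood of $\mathbb Z^d$. Estimating total variation by difference quotients, we get
$$|Dw_{\theta,t}|(\mathbb T^d)\le C(\omega)\Big(1+\sum_a|a|^{A+1}\beta_a(\theta)\mathbf 1\{\tau(\theta)>|a|\}\Big).$$
By Step 1, the sum has expectation at most $C\sum_a|a|^{A+1}\mathbb P(\tau(\theta)>|a|)^{1/2}$. This is bounded on $B$ by Proposition 4.1. Fubini's theorem finishes the proof. ∎

We use three facts about $BV$ functions [AFP00, Theorems 2.93, 3.78 and 3.108].

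- The jump set $J_f$ is countably rectifiable. It contains the approximate discontinuity set up to a set of zero surface measure. On $J_f$, the derivative is $(f^+-f^-)\otimes n$ times surface measure.
- A coordinate derivative, its jump part, and their total variations are obtained by integrating those of the restrictions to lines. On almost every line, the jump points and one-sided values of the restriction are those of $f$.
- On a rectifiable hypersurface in $(\lambda,x)$-space, $\mathrm d\lambda\otimes\mathcal H^{d-1}=|n_x|\,\mathcal H^d$.

*Proof of Theorem 1.7(2).* Put $u(\lambda,x)=u_{\theta_\lambda}(t,x)$. Let $b(\lambda,x)=(e\cdot[w])\nu$ for $x\in J_{\theta_\lambda,t}$, and $b=0$ elsewhere. By (1.4) on subsegments and Proposition 5.1,
$$D_\lambda u=b\;\mathrm d\lambda\otimes\mathcal H^{d-1}$$
is a finite measure. So is $D_xu$, by semiconcavity. Thus $u\in BV((0,1)\times\mathbb T^d)$.

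By (4.3), $J_{\theta_\lambda,t}$ lies in the jump set of $u(\lambda,\cdot)$, up to an $\mathcal H^{d-1}$-null set. Hence $|D_\lambda u|\ll\mathrm d\lambda\otimes|D^ju(\lambda,\cdot)|$, where $D^j$ denotes the jump part. Slicing both $u$ and $u(\lambda,\cdot)$ in the spatial directions shows that the last measure is carried by $J_u$. Therefore $D_\lambda u$ is carried by $J_u$, and
$$(u^+-u^-)\,n_\lambda=b\,|n_x|\qquad\mathcal H^d\text{-a.e. on }J_u. \tag{5.4}$$

Let $\Gamma$ be the subset of $J_u$ where (5.4) holds and $n_\lambda\ne0$. On $\Gamma$, both $b$ and $n_x$ are nonzero. Almost everywhere on $J_u\setminus\Gamma$ we have $n_\lambda=0$ and $b|n_x|=0$. So $\Gamma$ fills $\{b\ne0\}$ as asserted, and the projection of $J_u\setminus\Gamma$ to $\mathbb T^d$ is null.

Now slice in $\lambda$. For almost every $x$, the function $u(\cdot,x)$ has bounded variation and a purely atomic derivative. Its jumps occur at the points of $\Gamma$, and they equal $\operatorname{sgn}(n_\lambda)(u^+-u^-)=b/V$. Its limits at $0$ and $1$ are $u_{\theta_0}(t,x)$ and $u_{\theta_1}(t,x)$, by continuity in $L^1$. This is (1.5). ∎

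## 6 Atomic forcing without genericity

In this section the forcing is a positive atomic measure $\mu$ with discrete support on $\mathbb R\times\mathbb T$. The forcing term in the action is minus the weight collected during $[s,t)$.

For $\mu\in\widetilde\Omega_1$ and $t\in\mathbb R$, we use the following facts from [Dun25, Theorem 1.4 and Propositions 2.5 and 4.12].

- There is an atom $(T_*,y_*)$ with $T_*<t$ such that, for every $\theta$ and $x$, the restrictions to $[T_*,t]$ of the one-sided minimizers are exactly the minimizers from that atom to $(t,x)$.
- Minimizers are straight between atoms. There are leftmost and rightmost ones, whose final slopes are $u_{\theta,\mathrm L}$ and $u_{\theta,\mathrm R}$.
- A shock is called global if these two paths have different lifts at their latest meeting on the circle before $t$. In that case their lifts also differ at time $T_*$.

*Proof of Theorem 1.8.* Lift $y_*$ to $\mathbb R$. Let $L(z)$ be the least $0$-action of a path in $\mathbb R$ from $(T_*,y_*)$ to $(t,z)$. Minimizing over the last lifted atom $(s,y)$ shows that $L$ is locally a minimum of finitely many parabolas
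$$z\mapsto c(s,y)+\frac{(z-y)^2}{2(t-s)}.$$
Also $L(z)=(z-y_*)^2/(2(t-T_*))+O(1)$. The functions $u_{\theta,\mathrm L}$ and $u_{\theta,\mathrm R}$ are the left and right derivatives of
$$U_\theta(x)=\min_{k\in\mathbb Z}\,[L(x-k)+\theta k].$$

*Step 1: an inverse for the shock.* Put $D(z)=L(z)-L(z-1)$. This function is continuous and piecewise quadratic, and it tends to $\pm\infty$ at $\pm\infty$. For $z<z'$, optimal paths from $y_*$ to $z'$ and from $y_*+1$ to $z$ must cross. Exchanging their ends gives $D(z)\le D(z')$.

If $D'(z+)=0$, then $D$ is constant just to the right of $z$. To see this, consider the parabolas representing $L$ and $L(\cdot-1)$ there. They have the same slope at $z$, so their atoms are collinear with $(t,z)$. If the atoms were distinct, the segment from the earlier one would collect the later one and beat its own parabola at $z$, which is impossible. So the atoms coincide, and the parabolas differ by a constant. The same argument applies on the left.

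Define $[\mathsf s_{\mathrm L}(\theta),\mathsf s_{\mathrm R}(\theta)]=D^{-1}(\theta)$. The endpoints coincide off a discrete set of means. By the preceding paragraph, their one-sided derivatives in $\theta$ are $1/D'(\mathsf s_{\mathrm L}-)$ and $1/D'(\mathsf s_{\mathrm R}+)$, both finite and positive.

*Step 2: identification.* An index $k$ is optimal for $U_\theta(x)$ exactly when
$$D(x-k)\le\theta\le D(x-k+1). \tag{6.1}$$
A global shock has two optimal indices, so it has a lift in $D^{-1}(\theta)$.

Conversely, let $x=\mathsf s_{\mathrm R}(\theta)$. The least optimal index is $0$, and $1$ is also optimal. Suppose that the lifts of the leftmost and rightmost minimizers met before time $t$. Following the first and then the second would give an optimal path for $L(x)$. Hence
$$L'(x+)\le u_{\theta,\mathrm R}(x)\le L'((x-1)+),$$
contradicting $D'(x+)>0$. So $x$ is a global shock. The argument for $\mathsf s_{\mathrm L}$ is symmetric.

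*Step 3: the formula.* By (6.1), $\partial_\theta U_\theta(x)=\lceil x-\mathsf s_{\mathrm R}(\theta)\rceil$ for almost every $\theta$. For $x<x'$, the increment of $U_{\theta_2}-U_{\theta_1}$ over $[x,x']$ is therefore
$$\sum_{k\in\mathbb Z}\big|[\theta_1,\theta_2]\cap[D(x+k),D(x'+k)]\big|.$$
Dividing by $x'-x$ and letting $x'\downarrow x$, we get
$$u_{\theta_2,\mathrm R}(x)-u_{\theta_1,\mathrm R}(x)=\sum_{k:\ D(x+k)\in[\theta_1,\theta_2)}D'((x+k)+).$$
A term is nonzero exactly when $x+k=\mathsf s_{\mathrm R}(\theta)$ for $\theta=D(x+k)$. It is then the reciprocal of the right derivative of $\mathsf s_{\mathrm R}$. The left version is the same. This proves part 1.

*Step 4: switching.* Suppose that $\mathsf s_{\mathrm R}(\theta)-\mathsf s_{\mathrm L}(\theta)\notin\mathbb Z$. Put $j(z)=L'(z-)-L'(z+)\ge0$, so that
$$D'(z-)-D'(z+)=j(z)-j(z-1).$$
It follows that $j(\mathsf s_{\mathrm L})>0$, and that $j(z)=j(z-1)$ on $(\mathsf s_{\mathrm L},\mathsf s_{\mathrm R})$. So the integer translate $z$ of $\mathsf s_{\mathrm L}$ in $(\mathsf s_{\mathrm R}-1,\mathsf s_{\mathrm R})$ has $j(z)>0$.

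By (6.1), $U_{\theta'}=L$ near $z$ for all $\theta'\ge\theta$ close to $\theta$. Thus $z$ is a shock for these means. Symmetrically, $j(\mathsf s_{\mathrm R}-1)>0$, and the translate of $\mathsf s_{\mathrm R}$ in $(\mathsf s_{\mathrm L}-1,\mathsf s_{\mathrm L})$ is a shock for slightly smaller means. ∎

## 7 Verifying the hypotheses for white noise and kicks

*Proof of Theorem 1.3.* Admissibility is immediate for kicks. For white noise it follows from Fernique's theorem and the fact that a centered Gaussian measure on a separable Banach space charges every ball about $0$.

*Step 1: observables.* For kicks, let $\mathcal G$ be the set of components of $G$. Take $\xi=(\xi^{(1)},\dots,\xi^{(\ell)})$ and $F^0=0$. On lines, the components of $Z$ are the functions $g(x+jv)$, with $g\in\mathcal G$ and $1\le j\le\ell$.

For white noise, let $\mathcal G$ consist of the functions $g_y=\mathbb E[F(1,y)F(1,\cdot)]$, $y\in\mathbb T^d$. Given finitely many pairs $(\sigma,y)$ with $0<\sigma\le\ell$, let $\xi$ be an orthonormal basis for the span of the variables $F(\sigma,y)$. Put $\Psi_i=\mathbb E[\xi_iF]$. Then $F^0$ is independent of $\xi$. On lines, the components of $Z$ span the same space as the functions $\int_0^\sigma g_y(x+rv)\,\mathrm dr$.

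In either case, $\theta$ is regular provided that the whole family of these observables separates points of $\mathbb T^d\times\{\theta\}$ and nonzero tangent vectors in $(x,v)$ based there. Indeed, by compactness, finitely many of them have a jointly injective differential. These separate nearby points, and finitely many more separate the remaining compact set of pairs.

*Step 2: failure of separation.* Below, $r$ ranges over $(0,\infty)$ for white noise and over $\mathbb N$ for kicks. Separation can fail in two ways.

- For some $x\ne x'$, we have $g(x+r\theta)=g(x'+r\theta)$ for all $g\in\mathcal G$ and all $r$.
- For some $x$ and some $(a,a')\ne0$, we have $\nabla g(x+r\theta)\cdot(a+ra')=0$ for all $g\in\mathcal G$ and all $r$.

Both are impossible if $x\mapsto F(1,x)$ is an embedding. For homogeneous noise, a failure of injectivity or immersion at one point produces a period. So homogeneous aperiodic noise gives an embedding.

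In general, let $H_\theta$ be the closed subgroup of $\mathbb T^d$ generated by the points $r\theta$. These points accumulate at every element of $H_\theta$ as $r\to\infty$. In the second case above, divide by $r$ if $a'\ne0$. Either failure then yields a unit vector $b$ and an $h\ge0$, with $hb\in[-\frac12,\frac12]^d$, such that
$$\int_0^1b\cdot\nabla g(z+\lambda hb)\,\mathrm d\lambda=0 \tag{7.1}$$
for all $g\in\mathcal G$ and all $z$ in some coset of $H_\theta$.

Suppose that $F$ is aperiodic and no $K$ works. For each $K$, choose an irregular mean $\theta_K$ with no resonance $0<|k|\le K$. The uniform measure on the corresponding coset has vanishing Fourier coefficients at these $k$. So these measures converge weakly to Lebesgue measure, and the cosets become dense.

Along a subsequence, $b$ and $h$ converge, and in the limit (7.1) holds for every $z\in\mathbb T^d$. If $h>0$, then $hb$ is a nonzero common period of $\mathcal G$. If $h=0$, then every multiple of $b$ is a common period. A common period of $\mathcal G$ is almost surely a period of $F(1,\cdot)$, which contradicts aperiodicity. ∎
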